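# The slope heuristics for exponentially many models: exact minimal and optimal penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study penalized least-squares model selection with Gaussian noise when the collection of models is large. For an arbitrary growth of the number of models with their dimension, we determine how much penalization is necessary and sufficient for an oracle inequality with a given leading constant.

When there are at most $e^{aD}$ models of dimension $D$, we deduce the exact worst-case oracle constant of every asymptotically linear penalty. We also obtain the optimal penalty in closed form. Its ratio to the minimal penalty lies strictly between 1 and 2, and tends to 2 when $a\to0$ or $a\to\infty$. This proves a conjecture of Arlot for exponential collections, in the minimax sense. The factor 2 of the slope heuristics is thus too large for every $a>0$.

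Finally, under a richness assumption, we prove that the selected dimension jumps at the minimal penalty. This yields a procedure that attains the optimal constant without knowing the noise level.

## 1. Introduction

The right amount of penalization depends on how many models are compared. When their number grows polynomially with the dimension $D$, the picture is complete. Birgé and Massart [7] showed that penalties below $\sigma^2D$ overfit, and that Mallows' penalty $2\sigma^2D$ [10] is asymptotically optimal. The *optimal* penalty is therefore twice the *minimal* one. Since the minimal penalty can be read from the data, through a jump of the selected dimension, this gives a calibration method known as the slope heuristics [7, 3].

Much less is known for large collections. Oracle inequalities hold when the penalty accounts for the number of models (Yang [11], Birgé and Massart [6, 7]). With $e^{aD}$ models of dimension $D$, any penalty $K\sigma^2D$ with $K>1+2\sqrt a+2a$ is sufficient [7], and the lower bound given in [7] does not meet this value. Baraud, Giraud and Huet [4] obtained a better sufficient threshold, the root larger than 1 of $K-1-\ln K=2a$. These results do not identify the best leading constant, so they do not say which penalty should be preferred above the threshold.

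The survey of Arlot [1, Sect. 8.3.4] lists large collections as a major open problem. It conjectures that the ratio of the optimal to the minimal penalty belongs to $(1,2]$. It also singles out two tasks: proving that a dimension jump occurs, and proving an optimal oracle inequality for a penalty derived from the minimal one.

We answer these questions for exponential collections. As in [6, 7, 4], a collection is described only by its number of models in each dimension. Accordingly, "optimal" refers to the worst case over all signals and all collections of a given size. We do not compute the best penalty for an individual collection, such as the one used for change-point detection [8].

In Sect. 2, we prove a non-asymptotic oracle inequality (Thm. 1), and show that its penalty cannot be lowered, whatever the growth of the collection (Thm. 2). The upper bound uses an exponential moment, in the manner of Barron and Cover [5] and Zhang [12]. The main point is the matching lower bound. It relies on collections that devote one part of their cardinality to fitting the noise, and the other part to aligning their bias with it.

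In Sect. 3, we compute the worst-case oracle constant for exponential collections (Thm. 3), minimize it (Thm. 4), and make the optimal penalty data-driven (Thm. 5). Numerical values are given in Sect. 4, and the scope of the results is discussed in Sect. 5. Probabilistic tools are gathered in App. A and proofs in App. B.

## 2. Performance of penalized least squares

### 2.1. General framework

We observe
$$Y=s+\sigma\xi\in\mathbb R^n,\qquad \xi\sim\mathcal N(0,I_n).$$
Let $(S_m)_{m\in\mathcal M}$ be a finite collection of linear subspaces of $\mathbb R^n$, with dimensions $D_m\ge1$ and orthogonal projectors $P_m$. We call $(n,s,\sigma,(S_m))$ a *problem*. The least-squares estimator on $S_m$ is $\hat s_m=P_mY$. We measure its loss and its bias in units of $\sigma^2$:
$$\ell_m:=\sigma^{-2}\|\hat s_m-s\|^2,\qquad b_m:=\sigma^{-2}\|s-P_ms\|^2 .$$
Then $\mathbb E\,\ell_m=b_m+D_m$, and the oracle risk is $\mathcal O:=\min_m(b_m+D_m)$. Given a nonnegative penalty, we select
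$$\hat m\in\arg\min_{m\in\mathcal M}\left\{\|Y-\hat s_m\|^2+\sigma^2\operatorname{pen}(m)\right\},\tag{1}$$
with any measurable rule for ties. When the penalty depends only on the dimension, we write $\operatorname{pen}(D_m)$.

Let $h(r):=(r-1-\ln r)/2$, which is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, and let $\phi:=h^{-1}$. For $a\ge0$ and $\lambda>1$, define
$$k_a(\lambda):=\begin{cases}\dfrac{2\lambda\,(a+\ln\lambda)}{\lambda-1}&\text{if }\lambda^2\le\phi(a),\\[2ex] \left(1+\dfrac1\lambda\right)\phi(a)&\text{if }\lambda^2\ge\phi(a).\end{cases}\tag{2}$$
The two expressions agree when $\lambda^2=\phi(a)$. Note that $k_a(\lambda)>1$.

### 2.2. An oracle inequality

**Theorem 1.** *Let $(x_m)$ be weights such that $\sum_me^{-x_m}\le1$. Let $\lambda>1$ and $0<\eta\le\lambda^2-1$, and define*
$$\overline{\operatorname{pen}}(m):=(1+\eta)\,D_m\,k_{x_m/D_m}(\lambda),\qquad t_0:=\frac{\eta}{2(1+\lambda)(1+\eta)}.$$
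*Then, for every deterministic penalty,*
$$\mathbb E\,\ell_{\hat m}\le\lambda\min_m\{b_m+\operatorname{pen}(m)-D_m\}+\lambda\max_m\big(\overline{\operatorname{pen}}(m)-\operatorname{pen}(m)\big)_++\frac1{t_0}.$$

### 2.3. Optimality for every size of collection

Let $(x_D)_{D\ge1}$ be any nonnegative sequence. A problem has *profile* $(x_D)$ if, for every $D$, it has at most $e^{x_D}$ models of dimension $D$.

**Theorem 2.** *Fix a profile $(x_D)$, a penalty $D\mapsto\operatorname{pen}(D)\geq 0$ and $\lambda>1$. Let*
$$\tau:=\liminf_{D\to\infty}\frac{\operatorname{pen}(D)}{D\,k_{x_D/D}(\lambda)}.$$

1. *If $\tau>1$, there is $R<\infty$ such that every problem with this profile satisfies*
$$\mathbb E\,\ell_{\hat m}\le\lambda\min_m\{b_m+\operatorname{pen}(D_m)-D_m\}+R.\tag{3}$$
2. *If $\tau<1$, no such $R$ exists, even if the term $-D_m$ is removed from (3).*

Three remarks help to interpret this result.

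- The closest earlier statement is [7, Thm. 1]. In our notation, it gives the leading constant $\lambda$ when the penalty per dimension exceeds
$$\left(1+\frac1\lambda\right)(1+2\sqrt a)+\frac{2\lambda a}{\lambda-1},\qquad a=\frac{x_D}D.$$
Thm. 2 replaces this sufficient condition by the exact one.
- Small collections correspond to $k_0(\lambda)=1+1/\lambda$, and very large ones to $k_a(\lambda)\sim2a\lambda/(\lambda-1)$ as $a\to\infty$. Formula (2) covers every intermediate case.
- The two branches of (2) reflect two sources of error. For large $\lambda$, the dangerous models are unbiased and capture an unusually large part of the noise. For small $\lambda$, they are also biased, and their bias is hidden by its correlation with the noise.

## 3. Exponential collections

From now on, $a>0$ is fixed and $x_D=aD$. We write $\phi$ for $\phi(a)$.

### 3.1. The exact oracle constant

The worst-case oracle constant of a penalty is
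$$\mathcal C(\operatorname{pen}):=\lim_{R\to\infty}\ \sup\left\{\frac{\mathbb E\,\ell_{\hat m}}{\mathcal O}\ :\ \text{problems with profile }(aD)\text{ and }\mathcal O\ge R\right\}.$$
The constraint $\mathcal O\ge R$ discards additive remainder terms. By Lemma 9 below, $k_a$ is a decreasing bijection from $(1,\infty)$ to $(\phi,\infty)$. We can therefore define
$$C_a(K):=k_a^{-1}(K)\,\max(1,K-1)\qquad\text{for }\phi<K<\infty,$$
and $C_a(K):=+\infty$ for $K\le\phi$ or $K=\infty$.

**Theorem 3.** *Let $D\mapsto\operatorname{pen}(D)\geq0$ be any penalty and $K:=\liminf_D\operatorname{pen}(D)/D$. Then $\mathcal C(\operatorname{pen})\ge C_a(K)$, with equality when $\operatorname{pen}(D)/D\to K$.*

In particular, the minimal penalty is $K_{\min}D$ with $K_{\min}=\phi(a)$, so the sufficient threshold of [4] is exact. For Mallows' $C_p$, the constant is $\phi/(2-\phi)$ when $a<h(2)\approx0.153$, and it is infinite otherwise.

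### 3.2. The optimal penalty

**Theorem 4.** *The equation*
$$a=\frac{\varepsilon(2+\varepsilon)}{2(1-\varepsilon^2)}-\ln(1+\varepsilon)\tag{4}$$
*has a unique solution $\varepsilon\in(0,1)$. The function $C_a$ has a unique minimizer $K_{\mathrm{opt}}$, and*
$$K_{\mathrm{opt}}=\frac{2+\varepsilon}{1-\varepsilon},\qquad C_{\mathrm{opt}}:=C_a(K_{\mathrm{opt}})=\frac{(1+\varepsilon)(1+2\varepsilon)}{1-\varepsilon}.$$
*Hence $\operatorname{pen}(D)=K_{\mathrm{opt}}D$ minimizes $\mathcal C$ among all penalties depending on the dimension, linear or not. Moreover,*
$$1<\rho(a):=\frac{K_{\mathrm{opt}}}{K_{\min}}<2,$$
*and $\rho(a)\to2$ both when $a\to0$ and when $a\to\infty$.*

As $a\to0$,
$$K_{\min}=1+2\sqrt a+O(a),\qquad K_{\mathrm{opt}}=2+3\sqrt a+O(a),\qquad C_{\mathrm{opt}}=1+4\sqrt a+O(a).$$
As $a\to\infty$, these three quantities are equivalent to $2a$, $4a$ and $8a$.

### 3.3. Dimension jump and data-driven calibration

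Assume now that $a$ is known but $\sigma$ is not. Let $d:=\max_mD_m$. The following algorithm is the one of [7, 3], with the factor 2 replaced by $\rho(a)$.

**Algorithm 1.**

1. For every $c\ge0$, compute $\hat m(c)\in\arg\min_m\{\|Y-\hat s_m\|^2+cD_m\}$.
2. Let $\hat c:=\inf\{c\ge0: D_{\hat m(c)}\le d/2\}$.
3. Select $\tilde m:=\hat m(\rho(a)\,\hat c)$.

We consider a sequence of problems with profile $(aD)$, under two assumptions.

**(Ao)** The oracle risk satisfies $\mathcal O\to\infty$ and $\mathcal O=o(d)$.

**(Ar)** There is a deterministic subset $\mathcal M'\subset\mathcal M$ such that
$$\max_{m\in\mathcal M'}b_m=o(d)\qquad\text{and}\qquad\max_{m\in\mathcal M'}\|P_m\xi\|^2\ge\phi\, d-o_P(d).$$

**Theorem 5.** *Under (Ao) and (Ar), in probability,*
$$\frac{D_{\hat m(K\sigma^2)}}d\longrightarrow\begin{cases}1&\text{if }0\le K<K_{\min},\\0&\text{if }K>K_{\min}.\end{cases}$$
*Furthermore, $\hat c/\sigma^2\to K_{\min}$ in probability, and*
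$$\ell_{\tilde m}\le\big(C_{\mathrm{opt}}+o_P(1)\big)\,\mathcal O .$$

Some richness assumption is needed, since the profile only bounds the number of models from above. The next result shows that (Ar) holds when the largest models are in generic position.

**Proposition 6.** *Assume that $d\to\infty$, $n/d\to\infty$, and that some model $m_0$ satisfies $b_{m_0}+D_{m_0}=o(d)$. Let the models of dimension $d$ be $S_{m_0}\oplus H_j$ for $1\le j\le\lfloor e^{ad}\rfloor$. Here the $H_j$ are independent uniformly distributed subspaces of $S_{m_0}^\perp$, of dimension $d-D_{m_0}$, independent of $\xi$. Then (Ar) holds, with probabilities taken over both $\xi$ and the $H_j$.*

## 4. Numerical illustration

Table 1 evaluates the formulas of Thms. 3 and 4. Its last column is the constant obtained with the usual slope heuristics.

**Table 1.** *Penalties per dimension and worst-case oracle constants (rounded).*

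| $\varepsilon$ | $a$ | $K_{\min}$ | $K_{\mathrm{opt}}$ | $\rho(a)$ | $C_{\mathrm{opt}}$ | $C_a(2K_{\min})$ |
|---|---|---|---|---|---|---|
| 0.1 | 0.011 | 1.22 | 2.33 | 1.91 | 1.47 | 1.53 |
| 0.3 | 0.117 | 1.85 | 3.29 | 1.78 | 2.97 | 3.18 |
| 0.5 | 0.428 | 2.93 | 5.00 | 1.71 | 6.00 | 6.39 |
| 0.7 | 1.322 | 5.32 | 9.00 | 1.69 | 13.6 | 14.2 |
| 0.9 | 6.227 | 16.2 | 29.0 | 1.79 | 53.2 | 54.0 |

Doubling the minimal penalty is never optimal, but in these five cases it increases the constant by less than 8%. Staying close to the minimal penalty is far more costly, since $C_a(K)\to\infty$ as $K\downarrow K_{\min}$.

## 5. Discussion

### 5.1. Penalization *vs.* aggregation

Leung and Barron [9] showed that exponential weighting of the $\hat s_m$ with a prior $(\pi_m)$ has risk at most $\min_m\{b_m+D_m+4\ln(1/\pi_m)\}$, in units of $\sigma^2$. Taking $\pi_m$ proportional to $e^{-aD_m}/(D_m(D_m+1))$ gives an oracle constant at most $1+4a$. On the other hand, with $\lambda=1+\varepsilon$,
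$$C_{\mathrm{opt}}=\frac{2\lambda^2}{\lambda-1}\,a+\lambda\left(\frac{2\lambda\ln\lambda}{\lambda-1}-1\right)\ge8a+1 .$$
So, for every $a>0$, any penalty depending on the dimension is strictly worse than aggregation in the worst case. For small collections, both constants equal 1.

### 5.2. Other noise distributions

The upper bounds in Thms. 1–3 remain valid when $\xi$ has identity covariance and $\mathbb Ee^{\langle v,\xi\rangle}\le e^{\|v\|^2/2}$ for all $v$. Indeed, Lemma 7 extends to this case by writing $e^{\alpha\|P_m\xi\|^2/2}=\mathbb E_g\,e^{\sqrt\alpha\langle P_mg,\xi\rangle}$, with $g$ an independent standard Gaussian vector. Gaussian noise is thus least favourable in this class. With heavier tails, the minimal and optimal penalties are expected to depend on the noise distribution [2].

### 5.3. Individual collections

A given collection may behave better than the worst one of the same size, and its own optimal penalty may then be smaller than $K_{\mathrm{opt}}D$. Our lower bounds use nearly parallel models and a large signal. They do not settle the conjecture of [1] for orthonormal variable selection or for change-point detection.

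## Appendix A. Probabilistic tools

Throughout the appendices, we take $\sigma=1$, without loss of generality. Let $q_m:=\|P_m\xi\|^2$ and $\Gamma_m:=\|Y-\hat s_m\|^2-\|\xi\|^2$. Then $\hat m$ minimizes $\Gamma_m+\operatorname{pen}(m)$, and
$$\ell_m=b_m+q_m,\qquad\Gamma_m=b_m+2\langle\xi,s-P_ms\rangle-q_m.\tag{5}$$
The variables $q_m\sim\chi^2_{D_m}$ and $\langle\xi,s-P_ms\rangle\sim\mathcal N(0,b_m)$ are independent. In particular,
$$\mathbb E\,\Gamma_m=b_m-D_m,\qquad\operatorname{Var}\Gamma_m=4b_m+2D_m.\tag{6}$$

### A.1. An exponential moment

**Lemma 7.** *Let $\lambda>1$, $1<r\le\lambda^2$ and $t(r):=\dfrac{1-1/r}{2(1+\lambda)}$. Then*
$$\mathbb E\exp\big[t(r)(\ell_m-\lambda\Gamma_m)\big]\le r^{D_m/2}.$$

*Proof.* Write $t=t(r)$. By (5),
$$\ell_m-\lambda\Gamma_m=-(\lambda-1)b_m-2\lambda\langle\xi,s-P_ms\rangle+(1+\lambda)q_m.$$
By independence, the expectation equals
$$\exp\big[t\,b_m\,(2\lambda^2t-\lambda+1)\big]\ \big(1-2t(1+\lambda)\big)^{-D_m/2}.$$
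The second factor is $r^{D_m/2}$. The first is at most 1, because $t\le t(\lambda^2)=(\lambda-1)/(2\lambda^2)$. ∎

### A.2. Maxima of independent variables

We use Cramér's theorem in the following form: if $r>1$ and $d'/d\to1$, then
$$\mathbb P(\chi^2_{d'}\ge rd)=e^{-d(h(r)+o(1))}.\tag{7}$$

**Lemma 8.**

1. *If $(r_d)$ is a bounded sequence in $[1,\infty)$, the maximum of $\lfloor e^{dh(r_d)}\rfloor$ independent $\chi^2_{d-1}$ variables is at least $d\,r_d-o_P(d)$.*
2. *The maximum of $\lfloor e^x\rfloor$ independent standard Gaussian variables is at least $\sqrt{2x}-O_P(1)$, uniformly over $x\ge0$.*

*Proof.* For the first claim, we may assume that $r_d\to r$, by extracting subsequences. If $r=1$, the law of large numbers for a single variable suffices. Otherwise, let $1<r'<r$. By (7), the expected number of variables exceeding $r'd$ tends to infinity. By independence, one of them exceeds $r'd$ with probability tending to 1.

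For the second claim, recall that the maximum of $N$ such variables minus $\sqrt{2\ln N}$ tends to 0 in probability. This difference is therefore tight over $N\ge1$. It remains to note that $\ln\lfloor e^x\rfloor\ge x-\ln2$. ∎

## Appendix B. Proofs

### B.1. Notations and properties of $k_a$

For fixed $\lambda>1$, let
$$f_a(r):=\frac{1+\lambda}\lambda\cdot\frac{r\,(2a+\ln r)}{r-1},\qquad\text{so that}\qquad\lambda\,t(r)f_a(r)=a+\tfrac12\ln r.\tag{8}$$

**Lemma 9.** *Let $a\ge0$, and let $\lambda,\eta,t_0$ be as in Thm. 1.*

1. *We have $k_a(\lambda)=\inf_{1<r\le\lambda^2}f_a(r)$.*
2. *Some $r\in[1+\eta,\lambda^2]$ satisfies $f_a(r)\le(1+\eta)k_a(\lambda)$. Consequently, for all $u\ge0$,*
$$k_{a+u}(\lambda)\le(1+\eta)k_a(\lambda)+\frac u{\lambda t_0}.$$
3. *If $a>0$, then $k_a$ is a continuous decreasing bijection from $(1,\infty)$ to $(\phi(a),\infty)$.*

*Proof.* The derivative $f_a'(r)$ has the sign of $h(r)-a$. The infimum is therefore reached at $\min(\lambda^2,\phi(a))$, or as $r\downarrow1$ if $a=0$. Since $2a+\ln\phi(a)=\phi(a)-1$, its value is (2).

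For the second claim, take $r=\min(\lambda^2,\phi(a))$ if $\phi(a)\ge1+\eta$. Otherwise, take $r=1+\eta$. Then $2a+\ln r\le r-1$, so
$$f_a(r)\le(1+1/\lambda)(1+\eta)\le(1+\eta)k_a(\lambda).$$
The consequence follows from the first claim, because $f_{a+u}(r)=f_a(r)+u/(\lambda t(r))$ and $t(r)\ge t(1+\eta)=t_0$.

Finally, on the first branch of (2),
$$(\lambda-1)^2k_a'(\lambda)=2(\lambda-1-\ln\lambda-a).$$
This is negative, since $a\ge h(\lambda^2)>\lambda-1-\ln\lambda$. The second branch is decreasing too, and the limits at $1$ and $\infty$ are read from (2). ∎

### B.2. Proof of Thm. 1

For each $m$, let $r_m$ be given by Lemma 9(2) with $a=x_m/D_m$. Then $D_mf_a(r_m)\le\overline{\operatorname{pen}}(m)$ and $t(r_m)\ge t_0$. By Lemma 7, (8) and Markov's inequality, for all $u\ge0$,
$$\mathbb P\Big(\ell_m-\lambda\big(\Gamma_m+\overline{\operatorname{pen}}(m)\big)>u\Big)\le e^{-x_m-t_0u}.$$
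A union bound gives
$$\mathbb P(T>u)\le e^{-t_0u},\qquad\text{where }T:=\max_m\Big\{\ell_m-\lambda\big(\Gamma_m+\overline{\operatorname{pen}}(m)\big)\Big\}.\tag{9}$$
Hence $\mathbb E\,T\le1/t_0$. Let $\Delta:=\max_m(\overline{\operatorname{pen}}(m)-\operatorname{pen}(m))_+$. By definition of $\hat m$, for every $m$,
$$\ell_{\hat m}\le\lambda\big(\Gamma_{\hat m}+\operatorname{pen}(\hat m)\big)+\lambda\Delta+T\le\lambda\big(\Gamma_m+\operatorname{pen}(m)\big)+\lambda\Delta+T.$$
Taking expectations and using (6) concludes the proof. ∎

### B.3. A family of hard problems

Given $\lambda>1$ and $a\ge0$, write $k=k_a(\lambda)$ and define
$$r:=\min(\lambda^2,\phi(a)),\qquad z:=\sqrt{2(a-h(r))},\qquad\vartheta:=\frac{\lambda z}{\lambda-1},\qquad V:=\vartheta^2+r .$$
On both branches of (2), substitution gives
$$\lambda k=(\lambda-1)\vartheta^2+(1+\lambda)r.$$
Since $\vartheta z=(\lambda-1)\vartheta^2/\lambda$, it follows that
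$$\vartheta^2-2\vartheta z-r=\frac V\lambda-k,\qquad(\lambda-1)V\le\lambda k,\qquad V\ge1.\tag{10}$$

**Proposition 10.** *Fix $\lambda>1$, $\delta>0$ and a penalty depending on the dimension. Let $d\to\infty$ along some sequence of integers. Let $a\ge0$, $b_0\ge0$ and the integer $D_0\ge1$ depend on $d$, with $D_0\ne d$ and $b_0+D_0=O(dk)$. Assume that, for large $d$,*
$$b_0+\operatorname{pen}(D_0)-D_0\ \ge\ \operatorname{pen}(d)+d\left(\frac V\lambda-k\right)+\delta\,dk.\tag{11}$$
*Then there are problems made of one model of dimension $D_0$ with bias in $[b_0-1,b_0]$, and of at most $e^{ad}$ models of dimension $d$, such that*
$$\mathbb E\,\ell_{\hat m}\ge(1-o(1))\,dV.$$

*Proof.* **Construction.** Let
$$N_1:=\lfloor e^{dh(r)}\rfloor,\qquad N_2:=\lfloor e^{dz^2/2}\rfloor,\qquad\theta:=\vartheta\sqrt d,$$
so that $N_1N_2\le e^{ad}$. Take $\mathbb R^n$ to be the orthogonal sum of:

- lines spanned by unit vectors $e_0,e_*,e_1,\dots,e_{N_2}$;
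- a space $W_0$ of dimension $D_0-1$;
- spaces $W_1,\dots,W_{N_1}$ of dimension $d-1$.

The signal is $s=Ae_0$. The models are
$$S_0:=\mathbb R\,(Ae_0+\sqrt{b_0}\,e_*)\oplus W_0,\qquad S_{ij}:=\mathbb R\,(Ae_0+\theta e_j)\oplus W_i,$$
for $1\le i\le N_1$ and $1\le j\le N_2$. Their biases are $A^2b_0/(A^2+b_0)$ and $A^2\theta^2/(A^2+\theta^2)$. We take $A$ large enough for them to be within 1 of $b_0$ and $\theta^2$, respectively.

**The selected model.** Let $\xi_j:=\langle\xi,e_j\rangle$, and let $Q_i$ be the squared norm of the projection of $\xi$ onto $W_i$. As $W_i$ is orthogonal to $s$ and to all the lines, we have $\Gamma_{ij}=G_j-Q_i$, where
$$G_j:=\min_{c\in\mathbb R}\|Y-c(Ae_0+\theta e_j)\|^2-\|\xi\|^2\le\theta^2-2\theta\xi_j .$$
The inequality comes from the choice $c=1$. By Lemma 8,
$$\max_iQ_i\ge dr-o_P(d),\qquad\max_j\xi_j\ge z\sqrt d-O_P(1).$$
Moreover, $\theta=O(\sqrt{dk})$ by (10). Therefore, using (10) again,
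$$\min_{i,j}\Gamma_{ij}\le d(\vartheta^2-2\vartheta z-r)+o_P(dk)=d\left(\frac V\lambda-k\right)+o_P(dk).$$
On the other hand, (6) gives $\Gamma_0=b_0-D_0+o_P(dk)$. By (11), one of the $S_{ij}$ is selected with probability tending to 1.

**Its loss.** When this happens, the selected index $i$ maximizes $Q_i$. By (5),
$$\ell_{\hat m}\ge\theta^2-1+\max_iQ_i\ge dV-o_P(d).$$
The result follows because $\ell_{\hat m}\ge0$ and $V\ge1$. ∎

### B.4. Proof of Thm. 2

**Case $\tau>1$.** Choose $\eta\le\lambda^2-1$ such that $1<(1+\eta)^2<\tau$. The weights $x_m:=x_D+\ln(D(D+1))$, with $D=D_m$, satisfy $\sum_me^{-x_m}\le1$. By Lemma 9(2),
$$\overline{\operatorname{pen}}(m)\le(1+\eta)^2D\,k_{x_D/D}(\lambda)+\frac{(1+\eta)\ln(D(D+1))}{\lambda t_0}.$$
Since $k_{x_D/D}(\lambda)>1$, the right-hand side is at most $\operatorname{pen}(D)$ for all large $D$. Hence $\Delta$ is bounded uniformly over the problems with this profile, and Thm. 1 gives (3). We also record that, by (9),
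$$\max_m\Big\{\ell_m-\lambda\big(\Gamma_m+\operatorname{pen}(D_m)\big)\Big\}\le O_P(1),\tag{12}$$
uniformly over these problems.

**Case $\tau<1$.** There are $\delta>0$ and infinitely many $d$ such that $\operatorname{pen}(d)\le(1-2\delta)dk$, where $a=x_d/d$. For these $d$, the right-hand side of (11) is at most $d(V/\lambda-\delta k)$. So Prop. 10 applies with
$$D_0=1,\qquad b_0=d\,(V/\lambda-\delta k)_++1.$$
The resulting problems have profile $(x_D)$, and
$$\mathbb E\,\ell_{\hat m}-\lambda\big(b_0+\operatorname{pen}(1)\big)\ge d\min(V,\lambda\delta k)-o(dV)-O(1).$$
By (10), $\min(V,\lambda\delta k)\ge V\min(1,\delta(\lambda-1))$ and $V\ge1$. The right-hand side therefore tends to infinity. ∎

### B.5. Proof of Thm. 3

**Upper bound.** Assume that $\operatorname{pen}(D)/D\to K\in(\phi,\infty)$, since otherwise there is nothing to prove. For $\lambda>k_a^{-1}(K)$, we have $\tau>1$, so (3) holds. For every $\gamma>0$, there is a constant $R_\gamma$ such that
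$$b_m+\operatorname{pen}(D_m)-D_m\le\max(1,K-1+\gamma)\,(b_m+D_m)+R_\gamma .$$
Hence $\mathcal C(\operatorname{pen})\le\lambda\max(1,K-1+\gamma)$. Let $\gamma\downarrow0$ and $\lambda\downarrow k_a^{-1}(K)$.

**Lower bound, $K<\infty$.** Take any $\lambda>1$ such that $k=k_a(\lambda)>K$, and $\delta>0$ such that $K<(1-2\delta)k$. For infinitely many $d$, we have $\operatorname{pen}(d)\le(1-2\delta)dk$. The right-hand side of (11) is then at most $dV/\lambda-\delta dk$. We choose $(b_0,D_0)$ as follows.

- If $K\le2$, take $b_0=dV/\lambda$ and $D_0=1$.
- If $K>2$, take $b_0=0$ and $D_0=\lceil dV/(\lambda(K-1))\rceil$, increased by 1 if it equals $d$. Then $\operatorname{pen}(D_0)\ge(K-o(1))D_0$, by definition of $K$.

In both cases, the left-hand side of (11) is at least $dV/\lambda-o(d)$, so Prop. 10 applies. The oracle risk tends to infinity, and
$$\mathcal O\le b_0+D_0=(1+o(1))\,\frac{dV}{\lambda\max(1,K-1)}.$$
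Thus $\mathcal C(\operatorname{pen})\ge\lambda\max(1,K-1)$. If $K>\phi$, let $\lambda\uparrow k_a^{-1}(K)$. If $K\le\phi$, every $\lambda>1$ is allowed, so $\mathcal C(\operatorname{pen})=\infty$.

**Lower bound, $K=\infty$.** Take two models: a space of dimension $D$ containing $s$, and a line orthogonal to $s$. Let $\|s\|^2=\operatorname{pen}(D)/2$. By (6), the line is selected with probability tending to 1 as $D\to\infty$. Since $\mathcal O=D$ for large $D$, the ratio is at least $(1-o(1))\operatorname{pen}(D)/(2D)$, which tends to infinity. ∎

### B.6. Proof of Thm. 4

Let $\alpha(\varepsilon)$ denote the right-hand side of (4). We have $\alpha(0)=0$, $\alpha(1^-)=\infty$ and
$$\alpha'(\varepsilon)=\frac{1+\varepsilon+\varepsilon^2}{(1-\varepsilon^2)^2}-\frac1{1+\varepsilon}>0\qquad\text{on }(0,1).$$
So (4) has a unique solution $\varepsilon$. Let $\lambda^\star:=1+\varepsilon$. Since $1-\varepsilon^2<1$,
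$$a>\frac{\varepsilon(2+\varepsilon)}2-\ln(1+\varepsilon)=h(\lambda^{\star2}),$$
that is, $\lambda^\star<\sqrt\phi$.

**Minimization.** By Lemma 9(3), minimizing $C_a$ amounts to minimizing $H(\lambda):=\lambda\max(1,k_a(\lambda)-1)$ over $\lambda>1$.

For $\lambda\ge\sqrt\phi$, we have $H(\lambda)=\max\big(\lambda,\ \phi+\lambda(\phi-1)\big)$, which is increasing.

For $\lambda\le\sqrt\phi$, we have $k_a(\lambda)\ge\phi+\sqrt\phi>2$. Hence $H(\lambda)=\lambda(k_a(\lambda)-1)$, and
$$(\lambda-1)^2H'(\lambda)=\lambda^2-1-2\lambda(2-\lambda)(a+\ln\lambda).$$
This quantity is positive if $\lambda\ge2$, and it equals $2\lambda(2-\lambda)\big(\alpha(\lambda-1)-a\big)$ if $\lambda<2$. So $\lambda^\star$ is the unique minimizer of $H$. Using $H'(\lambda^\star)=0$ in (2),
$$K_{\mathrm{opt}}=k_a(\lambda^\star)=\frac{\lambda^\star+1}{2-\lambda^\star},\qquad C_{\mathrm{opt}}=\lambda^\star(K_{\mathrm{opt}}-1).$$
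These are the announced formulas. Optimality among all penalties follows from Thm. 3.

**The ratio.** Lemma 9(3) gives $K_{\mathrm{opt}}>\phi$. As $K_{\mathrm{opt}}/2>1$, the inequality $K_{\mathrm{opt}}<2\phi$ is equivalent to $g(\varepsilon)>0$, where
$$g(\varepsilon):=2a-2h\!\left(\frac{K_{\mathrm{opt}}}2\right)=\frac\varepsilon{2(1+\varepsilon)}+\ln\frac{1+\varepsilon/2}{(1-\varepsilon)(1+\varepsilon)^2}.$$
Now $g(0)=0$. Using $1/(2+\varepsilon)\ge1/(2+2\varepsilon)$, we get, for $\varepsilon\in(0,1)$,
$$g'(\varepsilon)=\frac1{2(1+\varepsilon)^2}+\frac1{2+\varepsilon}+\frac1{1-\varepsilon}-\frac2{1+\varepsilon}\ \ge\ \frac{2\varepsilon}{1-\varepsilon^2}-\frac\varepsilon{2(1+\varepsilon)^2}>0 .$$

Finally, $\alpha(\varepsilon)=\varepsilon^2+O(\varepsilon^3)$ near 0, and $\alpha(\varepsilon)\sim3/(4(1-\varepsilon))$ near 1. Also, $\phi(a)=1+2\sqrt a+O(a)$ near 0, and $\phi(a)\sim2a$ at infinity. This gives the limits of $\rho$, and the expansions stated after the theorem. ∎

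### B.7. Proof of Thm. 5

For every $K'>\phi$, some $\lambda$ satisfies $k_a(\lambda)<K'$. Applying (12) to the penalty $K'D$, and using $\ell_m\ge0$, we obtain
$$\Gamma_m\ge-K'D_m-O_P(1)\qquad\text{uniformly over }m.\tag{13}$$
Let $m^\star$ be an oracle model. By (6) and (Ao),
$$\Gamma_{m^\star}=b_{m^\star}-D_{m^\star}+o_P(\mathcal O).\tag{14}$$

**Above the minimal penalty.** Let $K>K'>\phi$. Comparing $\hat m(K)$ with $m^\star$, and using (13) and (14),
$$(K-K')D_{\hat m(K)}\le\Gamma_{m^\star}+KD_{m^\star}+O_P(1)=o_P(d).$$

**Below the minimal penalty.** Let $0\le K<\phi<K'$. There are at most $de^{ad}$ models, so a Gaussian union bound and (Ar) give
$$\max_{m\in\mathcal M'}|\langle\xi,s-P_ms\rangle|=O_P(\sqrt d)\,\max_{m\in\mathcal M'}\sqrt{b_m}=o_P(d).$$
By (5) and (Ar), $\min_{m\in\mathcal M'}\Gamma_m\le-\phi d+o_P(d)$. Together with (13), this yields
$$-(K'-K)D_{\hat m(K)}-O_P(1)\le\Gamma_{\hat m(K)}+KD_{\hat m(K)}\le-(\phi-K)d+o_P(d).$$
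Hence $D_{\hat m(K)}/d\ge(\phi-K)/(K'-K)-o_P(1)$. Letting $K'\downarrow\phi$ shows that $D_{\hat m(K)}/d\to1$.

**Oracle inequality.** Adding the inequalities that define $\hat m(c)$ and $\hat m(c')$ shows that $c\mapsto D_{\hat m(c)}$ is nonincreasing. Therefore $\hat c\to\phi$, and $\hat K:=\rho(a)\hat c\to K_{\mathrm{opt}}$ in probability.

Fix $\lambda>\lambda^\star$ and $K'\in(k_a(\lambda),K_{\mathrm{opt}})$. With probability tending to 1, we have $\hat K\ge K'$. On this event, (12) applied to $K'D$ gives
$$\ell_{\tilde m}\le\lambda\big(\Gamma_{\tilde m}+\hat KD_{\tilde m}\big)+O_P(1)\le\lambda\big(\Gamma_{m^\star}+\hat KD_{m^\star}\big)+O_P(1).$$
By (14), and since $K_{\mathrm{opt}}>2$, the right-hand side is at most $\big(\lambda(K_{\mathrm{opt}}-1)+o_P(1)\big)\mathcal O$. Let $\lambda\downarrow\lambda^\star$. ∎

### B.8. Proof of Prop. 6

Take for $\mathcal M'$ the models $S_{m_0}\oplus H_j$. Their biases are at most $b_{m_0}=o(d)$.

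Let $\xi'$ be the projection of $\xi$ onto $S_{m_0}^\perp$, so that $\|\xi'\|^2/n\to1$ in probability. Given $\xi$, the ratios $\|P_{H_j}\xi\|^2/\|\xi'\|^2$ are independent. Each is distributed as $U/(U+U')$, where $U\sim\chi^2_{d-D_{m_0}}$ and $U'\sim\chi^2_{n-d}$ are independent.

Fix $1<r<\phi$. The median of $U'$ is at most $n$. By (7), each ratio is thus at least $rd/(rd+n)$ with probability at least $\frac12e^{-d(h(r)+o(1))}$. Since $h(r)<a$, this happens for some $j$ with probability tending to 1. As $n/d\to\infty$, we conclude that
$$\max_{m\in\mathcal M'}\|P_m\xi\|^2\ge rd-o_P(d).$$
Letting $r\uparrow\phi$ gives (Ar). ∎

## References

[1] S. Arlot. Minimal penalties and the slope heuristics: a survey. *J. Soc. Fr. Stat.* 160(3):1–106, 2019. arXiv:1901.07277.

[2] S. Arlot. Rejoinder on: Minimal penalties and the slope heuristics: a survey. arXiv:1909.13499, 2019.

[3] S. Arlot and P. Massart. Data-driven calibration of penalties for least-squares regression. *J. Mach. Learn. Res.* 10:245–279, 2009.

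[4] Y. Baraud, C. Giraud and S. Huet. Gaussian model selection with an unknown variance. *Ann. Statist.* 37(2):630–672, 2009.

[5] A. R. Barron and T. M. Cover. Minimum complexity density estimation. *IEEE Trans. Inform. Theory* 37(4):1034–1054, 1991.

[6] L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3:203–268, 2001.

[7] L. Birgé and P. Massart. Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* 138:33–73, 2007.

[8] É. Lebarbier. Detecting multiple change-points in the mean of Gaussian process by model selection. *Signal Processing* 85:717–736, 2005.

[9] G. Leung and A. R. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52(8):3396–3410, 2006.

[10] C. L. Mallows. Some comments on $C_p$. *Technometrics* 15:661–675, 1973.

[11] Y. Yang. Model selection for nonparametric regression. *Statist. Sinica* 9:475–499, 1999.

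[12] T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34(5):2180–2210, 2006.
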